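\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Open question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pd}{pd}
\newcommand{\modi}[1]{\mathrm{mod}_{\infty}\text{-}#1}
\newcommand{\sHom}{\underline{\Hom}}
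\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Eh}{\widehat{\E}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\infT}{\inf\nolimits_{\T}}

\begin{document}

\title{Ideq tilting without enough projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an $n$-tilting subcategory $\T$ of an arbitrary exact category $\E$ induces a bounded derived equivalence with the functor category $\modi{\T}$. This happens if and only if $\E$ is finitely resolving in its resolving completion. So the answer does not depend on $\T$, and it is positive for every abelian category. This removes the assumption of enough projectives from Sauter's theorem and from her version of Miyashita's theorem.

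For tilting objects of infinite projective dimension we show that the criterion fails in both directions. The same construction gives two rings, one of them right coherent, which are not derived equivalent although their categories $D^b(\mathrm{mod}_\infty)$ are equivalent.
\end{abstract}

\maketitle

\section{Introduction}
A tilting module of finite projective dimension gives an equivalence between two categories of modules (Brenner--Butler, Miyashita \cite{Mi}) and an equivalence of derived categories (Happel \cite{Hap}, Rickard \cite{Ric}). Sauter \cite{Sa} defined $n$-tilting subcategories $\T$ in any exact category $\E$ and attached to them a fully faithful triangle functor
\[ F_\T\colon D^b(\E)\to D^b(\modi{\T}). \]
Here $\modi{\T}$ consists of the $\T$-modules with a resolution by finitely generated projectives. She calls $\T$ \emph{ideq} if $F_\T$ is an equivalence. The closest earlier results on this property are the following.
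\begin{itemize}
\item[(A)] If $\E$ has enough projectives $\mcP$, then an $n$-tilting subcategory is ideq if and only if $\E$ is finitely resolving in $\modi{\mcP}$ (\cite[Thm.~6.14]{Sa}).
\item[(B)] If all objects of $\modi{\T}$ have finite projective dimension, then $\T$ is ideq (\cite[Prop.~6.8]{Sa}). By Keller--Krause \cite{KK}, this covers tilting objects in noetherian abelian categories of finite global dimension.
\item[(C)] Lawson--Letz--Sauter \cite{LLS} construct the \emph{resolving completion} $\Eh$, the largest exact category in which $\E$ is resolving. They also discuss $n$-tilting objects of abelian categories, and obtain a bounded derived equivalence under a finite resolution hypothesis.
\end{itemize}
Sauter conjectured that conditions (2), (3) and (5) below are equivalent without any assumption on projectives (\cite[Conj.~6.25]{Sa}). As a way to approach this, she proposed two versions of Rickard's Morita theorem (\cite[Conj.~6.21, 6.22]{Sa}). We decide all three conjectures. Our main result is:

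\begin{thm}\label{intro} (cf.\ Thm.~\ref{main})
Let $\E$ be an exact category which has an $n$-tilting subcategory for some $n\geq 0$. The following are equivalent:
\begin{itemize}
\item[(1)] $\E$ is finitely resolving in $\Eh$.
\item[(2)] For some $n$, some $n$-tilting subcategory of $\E$ is ideq.
\item[(3)] For all $n$, all $n$-tilting subcategories of $\E$ are ideq.
\item[(4)] There is a bounded triangle equivalence $D^b(\E)\to D^b(\modi{\mcS})$ for some additive category $\mcS$ (cf.\ Def.~\ref{bounded}).
\end{itemize}
If $\E$ has an $n$-tilting object, they are also equivalent to:
\begin{itemize}
\item[(5)] For some $\mcS$, there is a triangle equivalence $D^b(\E)\to D^b(\modi{\mcS})$ which identifies $\Thick_\Delta(\mcP^{<\infty})$ with $K^b(\mcS)$.
\end{itemize}
\end{thm}

If $\E$ has enough projectives $\mcP$, then $\Eh=\modi{\mcP}$ and we recover (A). Condition (1) can be tested inside $\E$, where it asks for the existence of certain kernels (Lemma~\ref{criterion}). This gives:

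\begin{cor} (cf.\ Cor.~\ref{classes})
In an abelian category, and more generally in an exact category with kernels, all $n$-tilting subcategories are ideq. If $\E$ has an ideq $n$-tilting subcategory, then all $m$-tilting subcategories of all exact substructures of $\E$ are ideq.
\end{cor}

The remaining hypotheses of Theorem~\ref{intro} are needed. Example~\ref{koszul} shows that (5) does not imply (2) in the absence of a tilting object, and it disproves \cite[Conj.~6.22]{Sa}. The bound $n$ on the projective dimension cannot be dropped either:

\begin{thm} (cf.\ Thm.~\ref{counter})
\begin{itemize}
\item[(a)] There is an abelian category with enough projectives and with a tilting object which is not ideq.
\item[(b)] There is an exact category with enough projectives and with an ideq tilting object, in which no $n$-tilting subcategory is ideq.
\item[(c)] There are a right coherent ring $R$ and a ring $S$ with
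\[ D^b(\modi{R})\cong D^b(\modi{S}),\qquad K^b(\proj R)\not\cong K^b(\proj S). \]
\end{itemize}
\end{thm}

Part (c) disproves \cite[Conj.~6.21]{Sa}, even for rings. By Rickard's theorem, no such example exists with both rings right coherent. Canonaco--Neeman--Stellari report that \cite{Ric} claims coherence of one ring to be enough, and that neither they nor Rickard could follow the argument (\cite[footnote to Thm.~A]{CNS}). Part (c) shows that it is not enough. It also shows that some extra hypothesis is needed in their theorem that perfect complexes are intrinsic in the bounded pseudo-coherent ones (\cite[Thm.~B]{CNS}).

Theorem~\ref{intro} rests on two results: a Miyashita theorem for $\Eh$ (Theorem~\ref{miyashita}), and the invariance of condition (1) under bounded derived equivalences between arbitrary exact categories (Theorem~\ref{invariance}). For the first we compare two cohomologies on one triangulated category, as is done with t-structures in \cite{KK}. For the second we use the idea of Cauchy sequences due to Krause \cite{Kr1} and Neeman \cite{Ne}.

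Standing assumptions: additive and exact categories are idempotent complete, and small with respect to a suitable universe. Subcategories are full, additive and closed under isomorphisms, and modules are right modules unless stated otherwise. Section 2 collects definitions, section 3 treats derived categories, section 4 proves the main theorem and section 5 contains the examples.

\section{Some subcategories and the resolving completion}

\subsection{Resolving and tilting subcategories}
We use the terminology of \cite{Sa}. Let $\X$ be a subcategory of an exact category $\E$. Then $\Res_m(\X)$ consists of the objects $M$ with an exact sequence $0\to X_m\to\cdots\to X_0\to M\to 0$, $X_i\in\X$, and $\Res(\X)$ is the union over all $m$. We call $\X$ \textbf{resolving} if it is closed under extensions and kernels of deflations, and every object is the target of a deflation starting in $\X$. It is \textbf{finitely resolving} (resp.\ \textbf{$m$-resolving}) if moreover $\Res(\X)=\E$ (resp.\ $\Res_m(\X)=\E$). The dual notions are $\Cores$ and \textbf{coresolving}.

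We put $\X^\perp=\{M\mid \Ext^{>0}_\E(\X,M)=0\}$ and call $\X$ \textbf{self-orthogonal} if $\X\subset\X^\perp$. A subcategory is \textbf{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. We write $\Thick(\X)$ and $\Thick_\Delta(\X)$ for the thick closures in $\E$ and in $D^b(\E)$, and $\mcP^{<\infty}$ for the objects of finite projective dimension in $\E$.

We use the following standard facts (cf.\ \cite[\S\S11--12]{Ke2}, \cite{HR}). The functor $D^b(\E)\to D^-(\E)$ is fully faithful. If $\X$ is resolving, then $D^-(\X)\cong D^-(\E)$; in particular $K^-(\mcP)\cong D^-(\E)$ if $\E$ has enough projectives $\mcP$. If $\X$ is finitely coresolving, then $D^b(\X)\cong D^b(\E)$.

For an additive category $\mcS$, the category $\modi{\mcS}$ is thick in the category of all $\mcS$-modules and has enough projectives, which we identify with $\mcS$. So $D^b(\modi{\mcS})$ consists of those complexes in $K^-(\mcS)$ which have bounded cohomology as complexes of $\mcS$-modules.

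\begin{dfn} (\cite[Def.~4.1, 6.1, 6.2]{Sa})
A subcategory $\T$ of $\E$ is \textbf{tilting} if
\begin{itemize}
\item[(T1)] $\T$ is self-orthogonal, $\T^\perp$ has enough projectives, and these are the objects of $\T$;
\item[(T2)] $\T^\perp$ is finitely coresolving.
\end{itemize}
It is \textbf{$n$-tilting} if moreover $\Cores_n(\T^\perp)=\E$. An object $T$ is ($n$-)tilting if $\add T$ is. The \textbf{tilting functor}
\[ f_\T\colon\T^\perp\to\modi{\T},\qquad X\mapsto\Hom(-,X)|_\T \]
is exact and fully faithful with resolving image. It induces the \textbf{derived tilting functor} $F_\T\colon D^b(\E)\cong D^b(\T^\perp)\to D^b(\modi{\T})$. One calls $\T$ \textbf{ideq} if $F_\T$ is an equivalence, and \textbf{$m$-ideq} if $\im f_\T$ is $m$-resolving.
\end{dfn}

\begin{pro}\label{recall} (\cite[Lem.~4.2, 4.8, and Lem.~5.15 with its proof]{Sa}, cf.\ \cite[\S7.1]{Kr2})
\begin{itemize}
\item[(a)] If $\T$ is $n$-tilting, then $\pd_\E\T\leq n$ and $\Thick(\T)=\mcP^{<\infty}$.
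\item[(b)] If $\T$ is self-orthogonal, closed under summands and $\Thick(\T)=\E$, then $\T$ is tilting and $\T^\perp=\Res(\T)$.
\end{itemize}
\end{pro}

In case (b) the essential image of $F_\T$ is $K^b(\T)$. So in this case
\begin{equation}\label{regular}
\T\text{ is ideq}\iff\text{all objects of }\modi{\T}\text{ have finite projective dimension.}
\end{equation}

\subsection{Embedding an exact category into its resolving completion}
Let $\mcL=\Lex(\E)$ be the Grothendieck category of left exact contravariant functors from $\E$ to abelian groups. Kernels in $\mcL$ are computed pointwise. We regard $\E$ as a subcategory of $\mcL$ by the Yoneda embedding. The Gabriel--Quillen theorem (cf.\ \cite[App.~A]{Bue}) gives:
\begin{itemize}
\item[(L1)] $\E$ generates $\mcL$ and is closed under extensions, summands and kernels of epimorphisms. Its exact structure is the one induced from $\mcL$.
\item[(L2)] For every epimorphism $L\to E$ with $E\in\E$ there is a morphism $E'\to L$ with $E'\in\E$ such that $E'\to E$ is a deflation.
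\end{itemize}
By the dual of \cite[Thm.~12.1]{Ke2} these imply:
\begin{itemize}
\item[(L3)] $D^-(\E)\to D^-(\mcL)$ is fully faithful.
\end{itemize}
We identify $D^b(\E)$ and $D^-(\E)$ with their essential images. Cohomology $H^iX$ is taken in $\mcL$, and $\sup X$, $\inf X$ are the supremum and infimum of $\{i\mid H^iX\neq0\}$. Since $\ker d^i_X$ is generated by $\E$, we have:
\begin{itemize}
\item[(L4)] If $H^if=0$ for all $f\colon E[-i]\to X$ with $E\in\E$, then $H^iX=0$.
\end{itemize}

\begin{dfn} (cf.\ \cite{LLS})
A \textbf{resolution} of $M\in\mcL$ is a complex $X$ over $\E$, concentrated in degrees $\leq0$, with $H^0X\cong M$ and $H^iX=0$ for $i<0$. Its $m$-th syzygy is $\Omega^mX=\coker(X^{-m-1}\to X^{-m})$. The \textbf{resolving completion} $\Eh\subset\mcL$ consists of the objects which have a resolution.
\end{dfn}

If $\E$ has enough projectives $\mcP$, then restriction to $\mcP$ identifies $\Eh$ with $\modi{\mcP}$. (This is also the case $n=0$ of Theorem~\ref{miyashita}.)

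\section{The right bounded derived category of an exact category}

We write $\sigma^{\leq a},\sigma^{\geq a}$ for brutal truncations and $\tau^{\leq a},\tau^{\geq a}$ for soft truncations in $\mcL$.

\subsection{Truncations and approximations}

\begin{lem}\label{trunc}
\begin{itemize}
\item[(a)] If $X$ is a right bounded complex over $\E$ with $\sup X\leq a$, then $\tau^{\leq a}X$ is a complex over $\E$. In particular $\Eh=\mcL\cap D^-(\E)$ and $\Res(\E)=\mcL\cap D^b(\E)$.
\item[(b)] If $X$ is a resolution of $M$, then $M\in\Res_m(\E)$ if and only if $\Omega^mX\in\E$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By (L1) and descending induction, $\ker d^i\in\E$ for all $i\geq a$.

(b) We have to show that the condition $\Omega^mX\in\E$ does not depend on the resolution. By (L3) and (a), any two resolutions of $M$ receive quasi-isomorphisms from a third one. For a quasi-isomorphism $X\to Y$ of resolutions, the cone of $\tau^{\geq-m}X\to\tau^{\geq-m}Y$ is exact. This gives an exact sequence
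\[ 0\to\Omega^mX\to X^{1-m}\oplus\Omega^mY\to Z\to0, \]
where $Z\in\E$ as in (a). By (L1), $\Omega^mX\in\E$ if and only if $\Omega^mY\in\E$.
\end{proof}

So $\sup X\leq a$ just means that $X$ is isomorphic to a complex over $\E$ concentrated in degrees $\leq a$. For $\E=\modi{\mcS}$ it can therefore be tested with the usual cohomology of $\mcS$-modules.

\begin{lem}\label{factor}
Let $b\leq a$, let $P\in D^b(\E)$ with $\sup P\leq a$, and let $Z\in D^-(\mcL)$ with $H^iZ=0$ for $b<i\leq a$. Then every morphism $P\to Z$ factors through some $P'\in D^b(\E)$ with $\sup P'\leq b$.
\end{lem}

\begin{proof}
By induction we may assume $b=a-1$, and by Lemma~\ref{trunc} that $P$ is a bounded complex in degrees $\leq a$. Write the composition $g\colon P^a[-a]\to P\to Z$ as $hs^{-1}$, with a quasi-isomorphism $s\colon W\to P^a[-a]$ and a chain map $h\colon W\to Z$, where $W$ is a complex over $\mcL$ in degrees $\leq a$. Then $s^a$ is an epimorphism and $h^a$ lands in $\ker d_Z^a=\im d_Z^{a-1}$. Apply (L2) to the epimorphism
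\[ W^a\times_{Z^a}Z^{a-1}\to W^a\to P^a. \]
We get $u\colon E\to W^a$ such that $p=s^au$ is a deflation in $\E$ and $h^au$ factors through $d_Z^{a-1}$. Hence $g\circ p[-a]=0$.

Replacing $P^{a-1}\to P^a$ by its pull-back along $p$ gives a quasi-isomorphism $\widetilde P\to P$ of bounded complexes over $\E$ with $\widetilde P^a=E$. The morphism $\widetilde P\to Z$ vanishes on $E[-a]$, so it factors through $P'=\sigma^{\leq a-1}\widetilde P$.
\end{proof}

We call $Y\in D^-(\mcL)$ \textbf{approximable} if for every $N$ there is a morphism $Q\to Y$ with $Q\in D^b(\E)$ which is an isomorphism on $H^i$ for all $i>-N$. The second half of the next proof is the usual inductive construction for pseudo-coherent complexes, cf.\ \cite[1.9.5]{TT}.

\begin{lem}\label{approx}
An object $Y\in D^-(\mcL)$ is approximable if and only if it lies in $D^-(\E)$.
\end{lem}

\begin{proof}
A complex over $\E$ is approximated by its brutal truncations. Conversely, let $Y$ be approximable.

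We first show that the cone of any $f\colon P\to Y$ with $P\in D^b(\E)$ is approximable. Given $N$, choose $q\colon Q\to Y$ as in the definition. Its cone $C$ has $\sup C\leq-N$. By Lemma~\ref{factor}, $P\to Y\to C$ factors through some $P\to P'$ in $D^b(\E)$ with $\sup P'\leq-N$. Complete this to a triangle $P''\xrightarrow{w}P\to P'\to P''[1]$. Then $fw=qg$ for some $g\colon P''\to Q$, and we obtain a morphism $\operatorname{cone}(g)\to\operatorname{cone}(f)$ whose source lies in $D^b(\E)$. It is an isomorphism on $H^i$ for $i>1-N$ by the five lemma, because $w$ and $q$ are.

Now we construct, by descending induction, a complex $P$ over $\E$ and a chain map $P\to Y$ such that the cone $W$ of $\sigma^{\geq j+1}P\to Y$ has $\sup W\leq j$ for each $j$. We start with $P^i=0$ for $i\gg0$. Suppose that $\sigma^{\geq j+1}P\to Y$ is constructed. Since $W$ is approximable, $H^jW\cong H^jQ$ for some $Q\in D^b(\E)$ with $\sup Q\leq j$. So $H^jW$ is a quotient of an object of $\E$ by Lemma~\ref{trunc}. By (L2) we find $P^j\in\E$ and a morphism
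\[ P^j\to\ker d^j_W\subset P^{j+1}\oplus Y^j \]
which induces an epimorphism onto $H^jW$. Up to sign, its components are the required differential and chain map in degree $j$. The resulting map $P\to Y$ is a quasi-isomorphism.
\end{proof}

\begin{cor}\label{completion} (cf.\ \cite{LLS})
The subcategory $\Eh$ is thick in $\mcL$, and $\E$ is resolving in $\Eh$. We have $D^-(\Eh)=D^-(\E)$ and
\[ D^b(\Eh)=\{X\in D^-(\E)\mid\inf X>-\infty\}. \]
\end{cor}

\begin{proof}
The two-out-of-three property follows from $\Eh=\mcL\cap D^-(\E)$. The image of an idempotent $e$ on $M\in\Eh$ is quasi-isomorphic to $\cdots\to M\xrightarrow{e}M\xrightarrow{1-e}M$. The bounded brutal truncations of this complex lie in $D^-(\E)$, so $\im e$ is approximable and lies in $\Eh$. By (L1) and the definition, $\E$ is resolving in $\Eh$, so $D^-(\E)\cong D^-(\Eh)$. Finally, a right bounded complex $X$ over $\E$ with $\inf X\geq a$ is isomorphic to $\tau^{\geq a}X$, which is a bounded complex over $\Eh$.
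\end{proof}

Following Rump (cf.\ \cite[\S1]{LLS}), a morphism $g$ in $\E$ is an \textbf{Ext-kernel} of $f$ if $fg=0$ and for every $h$ with $fh=0$ there is a deflation $p$ such that $hp$ factors through $g$.

\begin{lem}\label{criterion}
The following are equivalent:
\begin{itemize}
\item[(i)] $\E$ is finitely resolving in $\Eh$.
\item[(ii)] $D^b(\E)=D^b(\Eh)$.
\item[(iii)] If $f_1,f_2,\ldots$ are morphisms in $\E$ and each $f_{i+1}$ is an Ext-kernel of $f_i$, then some $f_i$ has a kernel in the additive category $\E$.
\end{itemize}
\end{lem}

\begin{proof}
Lemma~\ref{trunc}(a) shows that (i) and (ii) are equivalent. By (L1) and (L2), $g$ is an Ext-kernel of $f$ if and only if $\im g=\ker f$ in $\mcL$. So the sequences in (iii) are precisely the resolutions $X$, with $f_i=d^{-i}_X$. The morphism $f_i$ has a kernel in $\E$ if and only if its kernel $\Omega^{i+1}X$ in $\mcL$ lies in $\E$. Now apply Lemma~\ref{trunc}(b).
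\end{proof}

\subsection{Bounded triangle equivalences}

\begin{dfn}\label{bounded}
Let $\E,\F$ be exact categories. A triangle equivalence $G\colon D^b(\E)\to D^b(\F)$ is \textbf{bounded} if there is an $a\geq0$ such that $\sup GE\leq a$ for all $E\in\E$ and $\sup G^{-1}F\leq a$ for all $F\in\F$.
\end{dfn}

By Lemma~\ref{trunc}(a) and induction on the length of a complex, $G$ and $G^{-1}$ then increase $\sup$ by at most $a$. The next theorem does not require a tilting subcategory.

\begin{thm}\label{invariance}
If there is a bounded triangle equivalence $G\colon D^b(\E)\to D^b(\F)$, then $\E$ is finitely resolving in $\Eh$ if and only if $\F$ is finitely resolving in $\widehat\F$.
\end{thm}

\begin{proof}
By symmetry it suffices to prove one implication, so let $\F$ be finitely resolving in $\widehat\F$. Let $X$ be a resolution of $M\in\Eh$. For $m\geq1$ put $X_m=\sigma^{\geq-m}X$ and $Y_m=GX_m$. The cone of $Y_m\to Y_{m+1}$ is $G(X^{-m-1})[m+1]$, so this morphism is an isomorphism on $H^i$ for $i>a-m$.

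Let $Y$ be a homotopy colimit of the $Y_m$ in $D(\Lex(\F))$. Filtered colimits in $\Lex(\F)$ are exact, so $H^iY=\varinjlim H^iY_m$. Hence $\sup Y\leq a$, and $u_m\colon Y_m\to Y$ is an isomorphism on $H^i$ for $i>a-m$. By Lemma~\ref{approx}, $Y\in D^-(\F)$.

We claim that $H^iY=0$ for $i<-a$. Choose $m>a-i$ and let $f\colon F[-i]\to Y_m$ be a morphism with $F\in\F$. We have $\sup G^{-1}(F[-i])\leq a+i\leq-1$, and $H^jX_m=0$ for $-m<j\leq-1$. By Lemma~\ref{factor}, $G^{-1}f$ factors through some $P'\in D^b(\E)$ with $\sup P'\leq-m$. Then $f$ factors through $GP'$, and $\sup GP'\leq a-m<i$. So $H^if=0$, and (L4) gives $H^iY\cong H^iY_m=0$.

Therefore $Y\in D^b(\widehat\F)=D^b(\F)$, and we can form $X'=G^{-1}Y$. The cone of $u_m$ has $\sup\leq a-m$, so the cone of $G^{-1}u_m\colon X_m\to X'$ has $\sup\leq2a-m$. For fixed $i$ and large $m$ we get $H^iX'\cong H^iX_m\cong H^iX$. Thus $M\cong X'\in D^b(\E)$, which means $M\in\Res(\E)$.
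\end{proof}

\section{Triangle equivalences induced by tilting}

\subsection{Ideq tilting in arbitrary exact categories}
The following theorem extends the equivalences of \cite[Thm.~6.13]{Sa}, which go back to \cite[Thm.~1.16]{Mi}. The role of $\modi{\mcP}$ is taken by $\Eh$, and the role of $\mcP$ by $\Cores(\T)\subset\E$.

\begin{thm}\label{miyashita} (Miyashita theorem for the resolving completion)
Let $\T$ be an $n$-tilting subcategory of an exact category $\E$. Let $\X$ be the perpendicular category of $\T$ in $\Eh$, and let $\Ct$ be the class of left $\T$-modules $\Hom_\E(C,-)|_\T$ with $C\in\Cores(\T)$.
\begin{itemize}
\item[(a)] $\T$ is $n$-tilting in $\Eh$. Every $M\in\Eh$ admits a short exact sequence $M\to U\to C$ with $U\in\X$ and $C\in\Cores(\T)$.
\item[(b)] The tilting functor $\widehat f$ of $\T\subset\Eh$ is an equivalence from $\X$ onto
\[ {}_\perp\Ct=\{N\in\modi{\T}\mid\Tor^\T_{>0}(N,\Ct)=0\}. \]
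This subcategory contains all $n$-th syzygies and is $n$-resolving in $\modi{\T}$.
\item[(c)] The derived tilting functor $\widehat F\colon D^b(\Eh)\to D^b(\modi{\T})$ is a triangle equivalence, and its restriction to $D^b(\E)$ is $F_\T$.
\end{itemize}
\end{thm}

In particular, $D^b(\modi{\T})$ does not depend on $\T$ up to equivalence. In \cite[Cor.~6.23]{Sa} this was deduced from \cite[Conj.~6.22]{Sa}. We postpone the proof and first derive the main theorem.

\begin{thm}\label{main}
Let $\E$ be an exact category with an $n$-tilting subcategory $\T$. Then conditions (1)--(4) of Theorem~\ref{intro} are equivalent and imply (5). If $\T=\add T$ for an object $T$, then all five are equivalent. Moreover:
\begin{itemize}
\item[(i)] If $\E$ is $m$-resolving in $\Eh$, then $\T$ is $(m+n)$-ideq.
\item[(ii)] If $\T$ is $m$-ideq, then $\E$ is $m$-resolving in $\Eh$.
\end{itemize}
\end{thm}

\begin{proof}
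By Theorem~\ref{miyashita}(c), $\T$ is ideq if and only if $D^b(\E)=D^b(\Eh)$. By Lemma~\ref{criterion} this is condition (1). As $n$ and $\T$ are arbitrary, (1), (2) and (3) are equivalent.

Every object of $\modi{\T}$ has a finite resolution by objects of $\widehat f(\X)$. Hence
\begin{equation}\label{supineq}
\sup\widehat F^{-1}Y\leq\sup Y\qquad\text{for all }Y\in D^b(\modi{\T}).
\end{equation}

(3) implies (4) and (5): We have $\sup F_\T E\leq n$ for $E\in\E=\Cores_n(\T^\perp)$. Together with \eqref{supineq}, this shows that the equivalence $F_\T$ is bounded. By Proposition~\ref{recall}(a) it identifies $\Thick_\Delta(\mcP^{<\infty})=\Thick_\Delta(\T)$ with $K^b(\T)$.

(4) implies (1): The projectives are an ideq $0$-tilting subcategory of $\modi{\mcS}$, so $\modi{\mcS}$ satisfies (1). Now apply Theorem~\ref{invariance}.

(5) implies (4) if $\T=\add T$: Let $G$ be an equivalence as in (5). Then $GT$ generates $K^b(\mcS)$ as a thick subcategory. Represent $GT$ by a bounded complex over $\mcS$ and let $S$ be the direct sum of its terms. Every object of $\mcS$ is a retract in $K^b(\mcS)$ of a complex over $\add S$, hence a retract of its term in degree zero. So $\mcS=\add S$. Since $G^{-1}S\in\Thick_\Delta(T)$, $\pd_\E T\leq n$ and $GT\in K^b(\mcS)$, there is an $a\geq0$ with
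\[ \Hom(G^{-1}S,E[i])=0=\Hom(GT,N[i]) \]
for all $i>a$, $E\in\E$ and $N\in\modi{\mcS}$. The first equation says that $\sup GE\leq a$. The second says that $\sup F_\T G^{-1}N\leq a$, so $\sup G^{-1}N\leq a$ by \eqref{supineq}. Thus $G$ is bounded.

(i) An $n$-th syzygy of $N\in\modi{\T}$ has the form $\widehat f(U)$ with $U\in\X$. Let $X$ be a projective resolution of $U$ in $\X$. Its terms lie in $\T\subset\E$, so $\Omega^mX\in\E\cap\X=\T^\perp$ by Lemma~\ref{trunc}(b). Thus an $(m+n)$-th syzygy of $N$ lies in $\im f_\T$.

(ii) Let $M\to U\to C$ be as in Theorem~\ref{miyashita}(a). Since $\widehat f(U)\in\Res_m(\im f_\T)$, applying $\widehat F^{-1}$ shows that $U$ has a resolution $X$ concentrated in degrees $-m,\ldots,0$. Replacing $X^0$ by the kernel of the deflation $X^0\to C$ gives a resolution of $M$.
\end{proof}

For Theorem~\ref{miyashita} we need a right bounded variant, with control of the degrees, of \cite[Lem.~I.4.6]{Har} and \cite{HR}.

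\begin{lem}\label{Kminus}
Let $\T$ be $n$-tilting in $\E$. Then $K^-(\T)\to D^-(\E)$ is a triangle equivalence. Every $X\in D^-(\E)$ with $\sup X\leq a$ is isomorphic to a complex over $\T$ in degrees $\leq a+n$.
\end{lem}

\begin{proof}
For $E\in\E$ let $c(E)\leq n$ be the least $s\geq0$ with $\Ext^{>s}_\E(\T,E)=0$. Let $X$ be a complex over $\E$ in degrees $\leq a$ with $c(X^i)\leq s$ for all $i$, where $s\geq1$.

For a given $i$, choose a short exact sequence $X^i\to U\to V$ with $U\in\T^\perp$, taking $U=0$ if $X^i=0$. Then $c(V)\leq s-1$. Replace $X^i\to X^{i+1}$ by its push-out along $X^i\to U$. The new term in degree $i+1$ is an extension of $V$ by $X^{i+1}$. The map from $X$ to the new complex is a degreewise inflation with contractible cokernel, so it is a quasi-isomorphism.

We do this simultaneously for all $i\not\equiv a\pmod 2$. Afterwards $c=0$ in these degrees and $c\leq s$ in the others. Then we do it for all $i\equiv a\pmod 2$. The result lies in degrees $\leq a+1$ and all its terms have $c\leq s-1$. After at most $n$ such rounds we have a quasi-isomorphism $X\to X'$, where $X'$ is a complex over $\T^\perp$ in degrees $\leq a+n$.

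A complex over $\T^\perp$ which is acyclic in $\E$ is acyclic in $\T^\perp$. Indeed, its cycles satisfy $\Ext^j(T,Z^i)\cong\Ext^{j+n}(T,Z^{i-n})=0$ for $j\geq1$ and $T\in\T$. By the calculus of fractions, these two facts show that $D^-(\T^\perp)\to D^-(\E)$ is an equivalence. Finally $K^-(\T)\cong D^-(\T^\perp)$ by (T1), and $X'$ has a projective resolution in degrees $\leq a+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{miyashita}]
We identify $D^-(\Eh)=D^-(\E)=K^-(\T)$ using Corollary~\ref{completion} and Lemma~\ref{Kminus}. Besides $H^iX\in\mcL$, an object $X$ now has cohomology as a complex of projective $\T$-modules, namely $H^i_\T X=\Hom(-,X[i])|_\T$. Let $\infT X$ be the infimum of $\{i\mid H^i_\T X\neq0\}$. We claim that
\begin{equation}\label{infineq}
\inf X\ \leq\ \infT X\ \leq\ \inf X+n.
\end{equation}
The first inequality holds because $\Hom(T[-i],X)=0$ in $D^-(\mcL)$ for $T\in\T$ and $i<\inf X$. For the second, let $i+n<\infT X$ and $E\in\E$. By Lemma~\ref{Kminus}, $E[-i]$ is isomorphic to a complex of projective $\T$-modules in degrees $\leq i+n$. So $\Hom(E[-i],X)=0$, and $H^iX=0$ by (L4).

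(a) Extension groups in $\Eh$ are morphism groups in $D^-(\E)$. So $\X$ consists of the objects for which both cohomologies are concentrated in degree zero. By \eqref{infineq} this means:
\begin{itemize}
\item[($*$)] Up to isomorphism, the objects of $\X$ are the complexes $X$ over $\T$ in degrees $\leq0$ with $\inf X\geq0$.
\end{itemize}
If $X$ is such a complex, then so is $X'=(\sigma^{\leq-1}X)[-1]$, and $H^0X'\to X^0\to H^0X$ is a short exact sequence. As $\T$ is closed under summands, this proves (T1).

Represent $M\in\Eh$ by a complex $X$ over $\T$ in degrees $\leq n$. Then $U=\coker d_X^{-1}\cong\sigma^{\leq0}X$ lies in $\X$ by ($*$). The sequence
\[ 0\to M\to U\to X^1\to\cdots\to X^n\to0 \]
is exact in $\mcL$, and $C=U/M$ lies in $\Cores(\T)\subset\E$ by (L1). A perpendicular category is closed under extensions and cokernels of inflations, so $\X$ is $n$-coresolving in $\Eh$.

(b) Under our identification $\widehat f$ is the inclusion $\X\subset\modi{\T}$. Let $X\in K^-(\T)$ be a projective resolution of $N\in\modi{\T}$. For $C\in\Cores(\T)$ we have
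\[ \Tor_i^\T\bigl(N,\Hom_\E(C,-)|_\T\bigr)=H^{-i}\Hom_\E(C,X). \]
If $N\in\X$, then $X$ is a resolution with all syzygies in $\X$. Since $\Ext^1_{\Eh}(C,\X)=0$ by dimension shift, these groups vanish for $i>0$.

Conversely, every $E\in\E$ is a quotient of an object of $\Cores(\T)$, namely of $\ker d^0$ in a complex over $\T$ representing $E$. So $\Cores(\T)$ generates $\mcL$. If the above groups vanish for all $i>0$ and all $C$, it follows that $\inf X\geq0$, and $N\in\X$ by ($*$).

The category ${}_\perp\Ct$ is resolving by the long exact sequence of $\Tor$. For arbitrary $N$ we have $\inf X\geq-n$ by \eqref{infineq}. So the $n$-th syzygy $(\sigma^{\leq-n}X)[-n]$ of $N$ lies in $\X$ by ($*$).

(c) Both tilting functors are exact and restrict to the Yoneda embedding on $\T$. Hence $F_\T$ and $\widehat F$ are restrictions of the identification $D^-(\E)=K^-(\T)$. The subcategories $D^b(\Eh)$ and $D^b(\modi{\T})$ are defined by $\inf X>-\infty$ and by $\infT X>-\infty$, respectively. They coincide by \eqref{infineq}.
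\end{proof}

\subsection{Ideq tilting in abelian categories and in exact substructures}

\begin{cor}\label{classes}
Let $\E$ be an exact category and $n\geq0$.
\begin{itemize}
\item[(a)] If $\E$ is abelian (with all short exact sequences), then every $n$-tilting subcategory is ideq and $n$-ideq.
\item[(b)] If every morphism in $\E$ has a kernel, then every $n$-tilting subcategory is ideq and $(n+2)$-ideq.
\item[(c)] If $\E$ is finitely resolving in $\Eh$, then every $n$-tilting subcategory of every exact substructure of $\E$ is ideq.
\end{itemize}
\end{cor}

\begin{proof}
We apply Theorem~\ref{main}. In (a), the embedding $\E\to\mcL$ preserves cokernels, so $\Eh=\E$. In (b), every resolution $X$ has $\Omega^2X=\ker d_X^{-1}\in\E$, so $\E$ is $2$-resolving in $\Eh$. In (c), an Ext-kernel for the substructure is also an Ext-kernel for $\E$, so the substructure inherits condition (iii) of Lemma~\ref{criterion}.
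\end{proof}

For $\E=\modi{\mcP}$ and substructures with enough projectives, (c) is \cite[Cor.~6.34]{Sa}.

\section{Examples}
Let $k$ be a field.

\subsection{An unbounded triangle equivalence}
The first example is the infinite version of the classical derived equivalence between a linearly oriented quiver of type $A$ and its radical square zero quotient.

\begin{exa}\label{koszul}
Let $\mcS$ be the additive closure of the $k$-linear path category of $0\to1\to2\to\cdots$. Then $\modi{\mcS}$ is the category of finite-dimensional modules. It is hereditary, so $D^b(\modi{\mcS})=K^b(\mcS)$. The only non-zero extension groups between the simple modules $L_i$ are $\Ext^1(L_i,L_{i-1})=k$.

Put $Y_i=L_i[-i]$. Then $\Hom(Y_i,Y_j[s])$ is $k$ if $s=0$ and $j\in\{i,i-1\}$, and is zero otherwise. The $Y_i$ generate $K^b(\mcS)$. So $\Y=\add\{Y_i\mid i\geq0\}$ is a tilting subcategory of this triangulated category, and $K^b(\Y)\cong K^b(\mcS)$ by \cite[9.2]{Ke1}. The complex $\cdots\to Y_2\to Y_1\to Y_0$ is a minimal projective resolution of a simple $\Y$-module, so $K^b(\Y)\neq D^b(\modi{\Y})$. We draw two conclusions.
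\begin{itemize}
\item[(1)] Although $K^b(\mcS)\cong K^b(\Y)$, no equivalence $D^b(\modi{\mcS})\to D^b(\modi{\Y})$ restricts to these subcategories. This disproves \cite[Conj.~6.22]{Sa}.
\item[(2)] Let $\E$ be $\Y$ with the split exact structure. Then $\E=\mcP^{<\infty}$ and $D^b(\E)=K^b(\Y)$, so condition (5) of Theorem~\ref{intro} holds. But the $0$-tilting subcategory $\E$ is not ideq. So the last condition in \cite[Conj.~6.25]{Sa} does not imply the other two.
\end{itemize}
\end{exa}

\subsection{Tilting objects of infinite projective dimension}
Let $Q$ be a quiver with finitely many vertices and possibly infinitely many arrows. Its path algebra $B=kQ$ is hereditary. We compose paths from left to right, write $\epsilon_v$ for the trivial path at $v$, and grade $B$ by placing the arrows in degree $-1$. Let
\[ A=B[\partial]/(\partial^2),\qquad\partial\text{ central of degree }1. \]
A graded $A$-module $Y$ is a complex with differential $\partial$. In this subsection $Z^i(Y)$ and $H^i(Y)$ denote its cycles and cohomology. For $j\in\mathbb Z$ let $P_j$ be the free graded $A$-module on one generator of degree $j$, and let $M_j=P_j/P_j\partial$. Then $H^*(P_j)=0$, and there are exact sequences
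\begin{equation}\label{syz}
0\to M_{j+1}\to P_j\to M_j\to0.
\end{equation}
Using homomorphisms of degree zero, we form the non-unital algebra $J$ and adjoin a unit:
\[ J=\bigoplus_{i,j\geq0}\Hom(P_i,P_j),\qquad R=k\cdot1\oplus J. \]
Let $e_j\in R$ be the identity of $P_j$. We have an exact functor from graded $A$-modules to $R$-modules,
\[ \pi Y=\bigoplus_{i\geq0}\Hom(P_i,Y)=\bigoplus_{i\geq0}Y^i. \]
For $j\geq0$ we have $\pi P_j=e_jR$ and $\Hom_R(\pi P_j,\pi Y)=Y^j=\Hom(P_j,Y)$. For $j<0$ we have $\pi M_j=0$. We put
\[ M(v)=\pi(\epsilon_vM_0),\qquad M=\pi M_0=\bigoplus_vM(v),\qquad T=R\oplus M. \]
Each $M(v)$ is one-dimensional. By \eqref{syz}, $\cdots\to\pi P_1\to\pi P_0$ is a projective resolution of $M$ with syzygies $\pi M_j$. Hence, naturally in $Y$,
\begin{equation}\label{ext}
\Hom_R(M(v),\pi Y)=Z^0(Y)\epsilon_v,\qquad\Ext_R^i(M(v),\pi Y)=H^i(Y)\epsilon_v\quad(i>0).
\end{equation}
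Let $\G$ be the class of graded $A$-modules which are finitely generated projective over $B$.

\begin{lem}\label{ring}
\begin{itemize}
\item[(a)] Every finitely generated submodule of $R^r$ is isomorphic to $\pi Y\oplus P$ with $Y\in\G$ and $P\in\proj R$.
\item[(b)] $R$ is right coherent, so $\modi{R}$ is abelian, and $\Thick(T)=\modi{R}$.
\item[(c)] $T$ is self-orthogonal, and every $M(v)$ has infinite projective dimension.
\end{itemize}
\end{lem}

\begin{proof}
(a) The submodule is the image of a matrix with entries in $k\cdot1+eJe$, where $e=e_0+\cdots+e_m$ for some $m$. This matrix respects the decomposition $R=eR\oplus(1-e)R$. On the copies of $(1-e)R$ it acts as a matrix over $k$, so the image there is projective. On the copies of $eR$ it is $\pi(g)$ for a morphism $g$ between finite sums of the $P_j$. The image there is $\pi(\im g)$, and $\im g\in\G$ because $B$ is hereditary.

(b) Let $0\neq Y\in\G$ have top degree $t$. Over $B$, the module $Y$ is a finite sum of shifts of modules $\epsilon_vB$, and $Y^tB$ is the sum of those generated in degree $t$. Since $Y^t\partial=0$, this is an $A$-submodule lying in $\add M_t$, and the quotient lies in $\G$. By induction, $Y$ has a finite filtration with factors in the categories $\add M_j$. All $\pi M_j$ lie in $\Thick(T)\subset\modi{R}$ by \eqref{syz}, hence so does $\pi Y$. By (a), all finitely generated submodules of $R^r$ lie in $\Thick(T)$. This implies both claims.

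(c) By \eqref{ext}, $\Ext^i_R(M,M)=H^i(M_0)=0$ for $i>0$. Further, $\Ext^i_R(M,R)$ is the cohomology of the complex with terms $Re_i=\bigoplus_{j\geq0}P_j^i$, $i\geq0$, so it also vanishes for $i>0$. Finally $\Ext^i_R(M(v),\pi M_i)=k$ for all $i>0$.
\end{proof}

We write $\sHom_R$ for homomorphisms modulo those which factor through a projective module. In the next two statements, \emph{assume that $Q$ has infinitely many arrows from $u$ to $v$ for all vertices $u,v$} (including $u=v$).

\begin{lem}\label{infinite}
Let $Y\in\G$. If $\sHom_R(M(v),\pi Y)$ is finite-dimensional for one vertex $v$, then $\pi Y\in T^\perp$.
\end{lem}

\begin{proof}
Choose a morphism $P\to Y$ which is surjective in degrees $\geq0$, where $P$ is a direct sum of modules $P_j$ with $j\geq0$. If $M(v)\to\pi Y$ factors through a projective, then it factors through $\pi P\to\pi Y$. Since $H^0(P)=0$, the cycle corresponding to it in \eqref{ext} is a boundary. So $H^0(Y)\epsilon_v$ is a quotient of $\sHom_R(M(v),\pi Y)$ and is finite-dimensional.

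The action of $\partial$ on $Y$ is given by a finite matrix over $B$. So $Y=Y'\otimes_{B'}B$, where $B'=kQ'$ for a finite subquiver $Q'$ containing all vertices, and $Y'$ is a graded $B'[\partial]/(\partial^2)$-module. We have $B=\bigoplus_pB'p$, where $p$ runs through the trivial paths and the paths whose first arrow is not in $Q'$. Writing $s(p)$ for the starting vertex of $p$, we get
\[ H^*(Y)=\bigoplus_pH^*(Y')\epsilon_{s(p)}\otimes p. \]
Suppose that $H^i(Y)\neq0$ for some $i>0$. Paths have degree $\leq0$, so $H^j(Y')\epsilon_u\neq0$ for some $j\geq i$ and some vertex $u$. Infinitely many of the paths $p$ have length $j$ and lead from $u$ to $v$. Each of them contributes a non-zero summand to $H^0(Y)\epsilon_v$, a contradiction. So $H^{>0}(Y)=0$, and the claim follows from \eqref{ext}.
\end{proof}

\begin{pro}\label{finitepd}
Let $W$ be a non-empty set of vertices and $\T=\add\bigl(R\oplus\bigoplus_{v\in W}M(v)\bigr)$. Then every $N\in\modi{\T}$ has finite projective dimension.
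\end{pro}

\begin{proof}
A projective resolution of $N$ is given by a complex $\cdots\to T_1\to T_0$ over $\T$. For $i\geq1$ let $K_i$ be the kernel of the $R$-linear map $T_i\to T_{i-1}$. Exactness of the resolution means that every morphism from an object of $\T$ to $K_i$ lifts to $T_{i+1}$. As $R\in\T$, we get exact sequences
\[ 0\to K_{i+1}\to T_{i+1}\to K_i\to0. \]

We claim that $K_i\in T^\perp$. Every simple module $M(u)$ embeds into $R$, because $\Hom_R(M(u),\pi P_0)=B^{-1}\epsilon_u\partial\neq0$. So $K_i\subset T_i$ is a finitely generated submodule of some $R^r$, and $K_i\cong\pi Y\oplus P$ as in Lemma~\ref{ring}(a). Fix $v\in W$. By the lifting property, $\sHom_R(M(v),K_i)$ is a quotient of $\sHom_R(M(v),T_{i+1})$. The latter is finite-dimensional, since $T_{i+1}\in\add(R\oplus M)$ and $M$ is finite-dimensional. The claim follows from Lemma~\ref{infinite} and Lemma~\ref{ring}(c).

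The modules $X$ with $\Ext_R^s(X,T^\perp)=0$ for all large $s$ form a thick subcategory containing $T$. By Lemma~\ref{ring}(b) it contains $K_1$. So for large $s$, dimension shift gives
\[ \Ext^1_R(K_s,K_{s+1})\cong\Ext_R^s(K_1,K_{s+1})=0. \]
Hence $K_s$ is a summand of $T_{s+1}$, and the syzygy $\Hom_R(-,K_s)|_\T$ of $N$ is projective.
\end{proof}

\begin{thm}\label{counter}
\begin{itemize}
\item[(a)] Let $Q$ have one vertex and no arrows. Then $T$ is a tilting object of the abelian category $\modi{R}$, and it is not ideq.
\end{itemize}
Now let $Q$ have vertices $1,2$ and infinitely many arrows from $u$ to $v$ for all $u,v\in\{1,2\}$.
\begin{itemize}
\item[(b)] The exact category $\E=\Thick(R\oplus M(1))\subset\modi{R}$ has enough projectives, and $R\oplus M(1)$ is an ideq tilting object in it. No $n$-tilting subcategory of $\E$ is ideq.
\item[(c)] For $S=\End_R(T)$ there is a triangle equivalence $D^b(\modi{R})\cong D^b(\modi{S})$, but there is none between $K^b(\proj R)$ and $K^b(\proj S)$.
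\end{itemize}
\end{thm}

\begin{proof}
For every $Q$, the object $T$ is tilting in $\modi{R}$ by Lemma~\ref{ring} and Proposition~\ref{recall}(b).

(a) Here $\Hom_R(M,\pi P_j)=Z^0(P_j)=0$ for $j\geq0$. So $\cdots\to\pi P_1\to\pi P_0$, viewed as a complex of projective $(\add T)$-modules, resolves a module $N$. If the $j$-th syzygy of $N$ were projective, then evaluation at $R$ would show that $\pi P_j\to\pi M_j$ splits. This contradicts $\pd M=\infty$. By \eqref{regular}, $T$ is not ideq.

(b) Since $\E$ is thick and contains $R$, it has enough projectives, given by $\proj R$, and its extension groups are those of $R$-modules. So $\T=\add(R\oplus M(1))$ is tilting in $\E$ by Proposition~\ref{recall}(b). It is ideq by Proposition~\ref{finitepd} and \eqref{regular}.

Suppose that $M(2)\in\E$. As $T$ is self-orthogonal, $M(2)$ then lies in $\T^\perp=\Res(\T)$, and $\Ext^1_R(M(2),\Res(\T))=0$. This forces $M(2)\in\T$. But $\Hom_R(M(2),M(1))=0$ by \eqref{ext}, so $M(2)$ would be projective, a contradiction. Thus $\E$ is a proper thick subcategory of $\Eh=\modi{R}$, and hence not finitely resolving. Now apply Theorem~\ref{main}.

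(c) By Proposition~\ref{finitepd} and \eqref{regular}, $T$ is ideq in $\modi{R}$ and
\[ D^b(\modi{R})\cong D^b(\modi{S})=K^b(\proj S). \]
Suppose that $K^b(\proj R)\cong K^b(\proj S)$. Then the split exact category $\proj R$, which has the $0$-tilting object $R$, satisfies condition (5) of Theorem~\ref{intro}. By Theorem~\ref{main} and \eqref{regular}, all modules in $\modi{R}$ have finite projective dimension. This contradicts Lemma~\ref{ring}(c).
\end{proof}

The category $\E$ in (b) has a $0$-tilting object and satisfies $D^b(\E)\cong D^b(\modi{\T})$. So in conditions (4) and (5) of Theorem~\ref{intro}, an arbitrary triangle equivalence would not be enough.

\begin{que}
Is there a pair of rings as in Theorem~\ref{counter}(c) with $R$ right noetherian?
\end{que}

\end{document}
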